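\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\DR}{\overline{\rm DR}}
\newcommand{\FP}{{\rm FP}}
\renewcommand{\Re}{{\rm Re}\,}

\title{\bf The lightest Higgs boson mass in the MSSM:\\
strong corrections to all loops at leading order\\ in the number of flavours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The upper bound on the lightest Higgs boson mass in the Minimal Supersymmetric
Standard Model depends on the threshold correction to the Higgs quartic coupling,
whose supersymmetric QCD part is known through three loops. We obtain, at every
loop order, the part with the highest power of the number of quark flavours $n_f$.
The result is a one-dimensional integral of elementary functions. It holds for a
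common stop soft mass $M_S$, any complex stop mixing, and any masses of the gluino
and the other squarks well above the top mass. For a degenerate spectrum we give
the four-loop $n_f^2$ term in closed form, together with the corresponding term in
the upper bound. For heavy first- and second-generation squarks we sum the
logarithms of their mass to all orders in the same approximation. At
$M_S=1$~TeV the four-loop term lowers the bound by about 3~MeV in the degenerate
case, whereas its logarithms raise the bound by about 15--35~MeV for squarks of
10--100~TeV. Published two- and three-loop results are recovered as special cases.
The four-loop terms with fewer powers of $n_f$ are not computed.
\end{abstract}

\newpage
\section{Introduction}

In the Standard Model (SM) the Higgs mass is a free parameter. In its minimal
supersymmetric extension (MSSM) it can be computed, and for a given stop mass it
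cannot exceed a definite value. Since the Higgs mass is now measured at the
per-mille level, this upper bound acts as a lower limit on the scale of
supersymmetry. The dependence on that scale is only logarithmic, so the bound has
to be known accurately, and the theoretical error is still about ten times the
experimental one~\cite{kuts}.

Our purpose is to take the calculation of the strong corrections beyond three
loops. We do so for a gauge-invariant class of diagrams which can be summed to all
orders.

\vspace{0.3cm}
We first recall what is known. The tree-level inequality $M_H\le M_Z|\cos2\beta|$
is substantially relaxed by top and stop loops~\cite{one}. Casas, Espinosa,
Quir\'os and Riotto~\cite{ceqr} computed the bound at next-to-leading logarithmic
order, using the SM as the effective theory below a common stop mass $M_S$. With
$V\supset\frac12\lambda|H|^4$, the boundary condition is
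\begin{equation}
\lambda(M_S)=\frac14(g^2+g'^2)\cos^22\beta+\frac{3h_t^4}{8\pi^2}\,\Delta+\cdots .
\label{bc}
\end{equation}
Here $h_t$ is the $\MS$ top Yukawa coupling of the SM at $M_S$. The function
$\Delta$ includes all orders in the strong coupling, and the dots denote other
orders in the Yukawa and electroweak couplings. Ref.~\cite{ceqr} uses the
one-loop value
\begin{equation}
\Delta=f\equiv x^2-\frac{x^4}{12},\qquad x=\frac{|X_t|}{M_S},
\end{equation}
where $X_t$ is the stop mixing. Since $M_H$ increases with $\lambda(M_S)$, the
bound corresponds to the maximum $f=3$, reached at $x^2=6$.

The two-loop strong~\cite{bgss}, Yukawa and mixed strong--electroweak~\cite{two}
corrections to (\ref{bc}) have since been obtained. The three-loop strong
corrections to the Higgs mass were computed in refs.~\cite{hkms,three}, and the
three-loop term of $\Delta$ was extracted in ref.~\cite{hkov}. This is the highest
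complete order available. Beyond it, the renormalization group fixes logarithms,
and ref.~\cite{xt} resums the highest powers of $X_t$, which are generated by
lower-order parameter shifts. As far as we know, no genuine four-loop contribution
to $\Delta$ has been published.

\vspace{0.3cm}
Let $a=\alpha_s(M_S)/4\pi$ be the $\MS$ coupling of the SM, and $C_F=4/3$. We write
\begin{equation}
\Delta=f+C_F\,a\sum_{j=0}^\infty (n_fa)^j\,\Delta_j
+\mbox{terms with fewer powers of }n_f .
\label{series}
\end{equation}
The coefficient $\Delta_j$ arises at $j+2$ loops. In this paper we determine all
the $\Delta_j$. The series is understood order by order, and we make no claim
about its convergence. The calculation has three steps:

{\bf i)} The gluon, the gluino and the auxiliary field $D$ are dressed with chains
of quark and squark loops, keeping all masses.

{\bf ii)} The momentum of the chain is cut off in a supersymmetric way. The whole
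MSSM calculation can then be done in four dimensions, without $\epsilon$-scalars.

{\bf iii)} The counterterms are written as integrals over the same momentum, so
that all divergences cancel in the integrand.

Several ingredients are borrowed. Bubble chains and their minimal subtraction go
back to ref.~\cite{pmp}. Their use in QCD, and their representation as an integral
over a running coupling, were developed in refs.~\cite{bb,neubert}. They were
applied to supersymmetric $\beta$-functions in ref.~\cite{fjjn}. The description
of matter loops by four current correlators, and the propagators dressed with
them, come from general gauge mediation~\cite{ggm}. What is new is the all-order
matching formula (\ref{main}) and its consequences at four and more loops.

The paper is organized as follows. Section 2 gives the effective potential at large
$n_f$, and section 3 matches it to the SM. Section 4 contains the upper bound and
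the explicit four-loop results. We compare with earlier calculations in section 5
and conclude in section 6. Appendix A treats the $\MS$ renormalization of the SM,
and Appendix B evaluates the integrals.

\section{The effective potential at large $n_f$}

We use units $M_S=1$, and take the renormalization scale equal to $M_S$. At order
$h_t^4$ the Higgs field is a constant background, since a propagating Higgs or
higgsino costs further powers of $h_t$. The top has mass $m=h_t|H|$, and the stops
have squared masses
\begin{equation}
m_\pm^2=1+t\pm mx,\qquad t=m^2 .
\end{equation}
We call $\theta$ the phase of $X_t$ relative to the gluino mass, with the sign
convention of ref.~\cite{bgss}, and define
\begin{equation}
\xi=x\cos\theta,\qquad f_1=x\frac{df}{dx}=2x^2f_2,\qquad f_2=1-\frac{x^2}{6}.
\end{equation}
The other quarks are massless and their squarks do not mix. All coloured
superpartners are much heavier than the top.

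Normalize the gauge action with a factor $1/g_3^2$, keep the auxiliary field $D$,
and let $n_f\to\infty$ at fixed $n_fa$. Each dressed propagator of the gauge
multiplet is then of order $1/n_f$. Each $H$-independent vertex with three or more
legs, elementary or loop-induced, is at most of order $n_f$. Consider a diagram with
$V$ such vertices and $K$ legs attached to $H$-dependent top or stop loops. It has at
least $(K+3V)/2$ propagators, so it is at most of order $n_f^{-(K+V)/2}$. Colour
requires at least two legs on each loop. The only diagrams of order $1/n_f$
therefore have $K=2$ and $V=0$: one top or stop loop, closed by one dressed
propagator. Together with their counterterms, they give the sum in (\ref{series}).

Only the quadratic, abelian part of the gauge action enters. We can thus regulate
it with higher derivatives acting on the field-strength superfield, and regulate
the matter loops with Pauli--Villars superfields. Both preserve supersymmetry and
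gauge invariance at this order. In a limiting case the first regulator restricts the
Euclidean momentum of the chain to
\begin{equation}
z\equiv k^2<Z .
\end{equation}
Because supersymmetry is broken softly, there is no independent $|H|^4$
counterterm~\cite{gg}. The parameters $m$, $M_S$ and $X_t$ must be renormalized;
we label their bare values by $B$.

Set $u=y(1-y)$ and $\nu=1-2y$. The one-loop contributions of the top multiplet to
the gluon, $D$, gluino kinetic and gluino mass terms are, respectively,
\begin{align}
c_1&=-\int_0^1\!dy\Big[\nu^2\sum_\pm\ln(m_\pm^2+uz)+8u\ln(t+uz)\Big],\nonumber\\
c_0&=-2\int_0^1\!dy\,\ln\big[ym_+^2+(1-y)m_-^2+uz\big],\nonumber\\
c_{1/2}&=-2\int_0^1\!dy\;y\sum_\pm\ln\big[ym_\pm^2+(1-y)t+uz\big],\nonumber\\
c_M&=-2me^{i\theta}\int_0^1\!dy\sum_\pm(\pm)\ln\big[ym_\pm^2+(1-y)t+uz\big].
\label{bubbles}
\end{align}
They are normalized so that each flavour adds $c_\sigma/2$ to the inverse coupling
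$k_\sigma$, whose tree-level value is $16\pi^2/g_3^2$. We have omitted a divergent
constant common to $\sigma=1,0,\frac12$.

Now put $m=0$, sum over the $2n_f$ squarks, of squared masses $s_{\tilde q}$, and
eliminate the bare coupling in favour of $a$. This gives
\begin{equation}
k_\sigma(z)\equiv\frac1{a_\sigma(z)}=\frac1a-\frac12\sum_{\tilde q}
\Big[\pi_\sigma(z/s_{\tilde q})+\frac23\ln s_{\tilde q}\Big],
\label{k}
\end{equation}
where
\begin{gather}
\pi_1=\bar\pi+\int_0^1\!dy\,\nu^2\ln(1+uz),\qquad
\bar\pi=\frac23\Big(\ln z-\frac53\Big),\nonumber\\
\pi_0=\int_0^1\!dy\,\ln(1+uz),\qquad
\pi_{1/2}=-\frac12+2\int_0^1\!dy\,y\ln[1+(1-y)z].
\label{pis}
\end{gather}
The constant in (\ref{k}) is fixed by $a_1=\bar a+O(z)$ at small $z$, up to
logarithms, where $1/\bar a=1/a-n_f\bar\pi$ defines the effective charge of the SM.

At $m=0$ the gluino mass term is a constant $k_M>0$. We trade it for the on-shell
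gluino mass through $k_M=M_{\tilde g}\,\Re k_{1/2}(-M_{\tilde g}^2)$. The
chirality-conserving and chirality-flipping gluino propagators are then
\begin{equation}
G=\frac{k_{1/2}}{zk_{1/2}^2+k_M^2},\qquad S=\frac{k_M}{zk_{1/2}^2+k_M^2}.
\label{GS}
\end{equation}

The Gaussian integral over the gauge multiplet gives the vacuum energy
\[
\frac{8}{16\pi^2}\int_0^Z z\,dz\Big[\frac32\ln k_1+\frac12\ln k_0
-\ln\Big(k_{1/2}^2+\frac{|k_M|^2}{z}\Big)\Big].
\]
We expand it to first order in the $m$-dependent part of (\ref{bubbles}) and add
the one-loop potential. Writing $V=3(U_1+U_2)/16\pi^2$, we get
\begin{align}
U_1&=t_B^2\Big[\ln\frac{M_B^2}{t_B}+\frac32+f(x_B)\Big]+\cdots,\label{U1}\\
U_2&=C_F\int_0^Z z\,dz\Big[\frac32a_1c_1+\frac12a_0c_0-2zGc_{1/2}-2S\,\Re c_M\Big].
\label{U2}
\end{align}
Only the terms of order $t^2$, including logarithms of $t$, matter for $\lambda$.

Let $\hat c$ be the coefficient of $t^2$ in $c$ for $t\ll z,1$. We use the notation
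\begin{gather}
W=1+z,\qquad Y=4+z,\qquad z=4\sinh^2\frac\ell2,\qquad \eta=e^{-\ell},\qquad
\rho=\frac{\ell}{2\sinh\ell},\nonumber\\
e_0=\frac{\eta(3+\eta)}{1-\eta},\qquad e_1=\frac{1+2\rho}{Y},\qquad
e_2=\frac{1+6e_1}{Y},\qquad e_3=\frac{1-2e_1}{z}.
\end{gather}
The purely scalar loops contain $-\ln[(\chi+t)^2-\sigma tx^2]$, where $\chi=1+uz$,
with $\sigma=1$ in $c_1$ and $\sigma=\nu^2$ in $c_0$. The $t^2$ coefficient of this
logarithm is $\chi^{-2}-2\sigma x^2\chi^{-3}+\frac12\sigma^2x^4\chi^{-4}$. Since
$z\nu^2=Y-4\chi$, everything reduces to $I_n=\int_0^1dy\,\chi^{-n}$, which obey
$I_1=2\rho$ and $nYI_{n+1}=2+2(2n-1)I_n$. In the loops containing a top quark, the
end points of the $y$ integral produce $\ln t$. Altogether,
\begin{align}
\tfrac32z\,\hat c_1&=3(1-2\rho)-3x^2(1-2e_1)+\tfrac12x^4(1-e_2)
+\frac{12\ln(z/t)+6}{z},\nonumber\\
\tfrac12z\,\hat c_0&=ze_1-x^2(1-2e_1)+\tfrac16x^4(1-3e_3),\nonumber\\
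W^2\hat c_{1/2}&=4\ln W-2\ln t+2z+1-2x^2(z+2)+\tfrac16x^4(2z+3),\nonumber\\
W^2\,\Re\hat c_M&=4\xi\big[2\ln W-\ln t+z-\tfrac16x^2(z+2)\big].
\label{chat}
\end{align}
The expansion fails at $z\lesssim t$ only for the quark part $c_1^{\,q}$ of $c_1$.
That region belongs to the SM.

\section{The matching}

We start with the Yukawa coupling. Let $\bar m$ be the $\MS$ top mass of the SM and
$\bar t=\bar m^2$. In Appendix A we show that the SM potential, at order $t^2$, is
\begin{equation}
U_{\rm SM}=\bar t^{\,2}(\Delta+\kappa)+t_0^2\Big(\frac32-\ln t_0\Big)
+\frac32C_F\int_0^{z_0}\!z\,dz\;\bar a\,c_1^{\,q},
\label{USM}
\end{equation}
where $z_0=e^{5/3}$ and $t_0=m_0^2$, with $m_0=\bar m(1+\delta)$. The constants
$\delta$ and $\kappa$ are given to all orders in (\ref{dk}).

Subtract the last term of (\ref{USM}) from $U_2$. The quark loop is then multiplied by
\begin{equation}
\tilde a(z)=a_1(z)-\bar a(z)\,\Theta(z_0-z),
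\end{equation}
which vanishes at $z=0$. The region $z\lesssim t$ now contributes only at order
$t^3$, and we may use (\ref{chat}) everywhere. The difference takes the form
$t^2(\hat U-4\delta_m\ln t)$, with
\begin{equation}
\delta_m=C_F\int_0^Z\!dz\Big[\frac{3\tilde a}{z}-\frac{z^2G}{W^2}
-\frac{2\xi zS}{W^2}\Big].
\label{dm}
\end{equation}
The two theories must have the same $t^2\ln t$ term. This requires
$m_0=m_B(1+\delta_m)$. Inserting this in (\ref{U1}) and equating the remaining
terms, we find, to order $1/n_f$,
\begin{equation}
\Delta=f(x_B)+\ln M_B^2+\hat U-4(1+f)\delta_m+4f\delta-\kappa .
\label{match}
\end{equation}

Next we renormalize the stop parameters. We define them by the real parts of the
pole masses at small $m$,
\begin{equation}
M_\pm^2=M_S^2\pm\bar m|X_t|+\cdots .
\label{os}
\end{equation}
To first order in $m$, the stop self-energies in the Landau gauge are
\begin{align}
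\Pi_\pm(p^2)=C_F\int_0^Z\!z\,dz\,\Big\langle
&\frac{a_1}{z}\Big[3-4\,\frac{p^2-(p\cdot k)^2/z}{(p+k)^2+m_\pm^2}\Big]
+\frac{a_0}{(p+k)^2+m_\mp^2}\nonumber\\
&-\frac{4G\,k\cdot(k+p)\pm4mS\cos\theta}{(p+k)^2}\Big\rangle .
\end{align}
The brackets denote the average over the direction of $k$. All averages follow from
\[
\Big\langle\frac1{(p+k)^2+\mu^2}\Big\rangle=\frac{P-\sqrt{P^2-4p^2z}}{2p^2z},
\qquad P=p^2+z+\mu^2 .
\]
For $-p^2=\mu^2=1$ this equals $J=\eta/(1-\eta)$. For $\mu=0$ it equals
$1/\max(z,p^2)$, so the gluino terms of $\Pi_\pm/C_F$ are
\[
-\int_0^Z\!dz\big[(4z-2p^2)G\pm4mS\cos\theta\big]
-\int_0^{p^2}\!\frac{dz}{p^2}\big[2(z-p^2)^2G\pm4m(z-p^2)S\cos\theta\big].
\]
In this form they can be continued to $p^2=-m_\pm^2$. If the stop can decay, the
second integral meets singularities of $G$ and $S$, and $z\to z-i0$ is understood.

Writing $\Re\Pi_\pm(-m_\pm^2)=\delta_S\pm mx\,\delta_X$, we obtain
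\begin{align}
\frac{\delta_S}{C_F}&=\int_0^Z\!dz\big[(2+YJ)a_1+(1-\eta)a_0-(4z+2)G\big]
-2\,\Re\!\int_{-1}^0\!dz\,W^2G,\label{dS}\\
\frac{\delta_X}{C_F}&=\int_0^Z\!dz\Big[(2J+\eta)a_1+\eta a_0-2G
-\frac{4\xi}{x^2}S\Big]
-\Re\!\int_{-1}^0\!dz\Big[2(1-z^2)G+\frac{4\xi}{x^2}WS\Big].\label{dX}
\end{align}
Condition (\ref{os}) gives $M_B^2=1-\delta_S$ and
\begin{equation}
f(x_B)=f+f_1\Big(\delta_m-\delta-\delta_X+\frac12\delta_S\Big).
\label{xB}
\end{equation}

We now insert (\ref{chat}), (\ref{dm}) and (\ref{dS})--(\ref{xB}) in (\ref{match}),
and use $x^2=2f-f_1/2$ and $x^4=12f-6f_1$. The outcome is our main result:
\begin{equation}
\boxed{\;\begin{aligned}
\Delta={}&f+(4f-f_1)\delta-\kappa
+C_F\int_0^\infty\!dz\,\big[w_t\tilde a+w_1a_1+w_0a_0+w_GG+w_SS\big]\\
&+C_F\,\Re\!\int_{-1}^0\!dz\,W\Big\{\big[2W+f_1(1-3z)\big]G+8\xi f_2S\Big\}
+O(1/n_f^2),
\end{aligned}\;}
\label{main}
\end{equation}
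with the kernels
\begin{align}
w_t&=(12\ln z-6-12f+3f_1)/z,\nonumber\\
w_1&=-e_0-6\rho+f(12e_1-6e_2)+f_1\big(3e_2-3e_1-\tfrac32\eta\big),\nonumber\\
w_0&=2\rho-4e_1+\eta+f(4e_1-6e_3)+f_1\big(3e_3-e_1-\tfrac32\eta\big),\nonumber\\
w_G&=\big[12z^2+8z+2-8z^2\ln W+8fz^2+f_1(1-2z^2)\big]/W^2,\nonumber\\
w_S&=8\xi\big[z(6-2\ln W)+f_2(1-3z)\big]/W^2 .
\label{kernels}
\end{align}
The kernels are the same at every loop order and for every spectrum. The masses of
the gluino and of the other squarks enter only through (\ref{k}) and (\ref{GS}).

It remains to justify the limit $Z\to\infty$ taken in (\ref{main}). At large $z$,
\begin{equation}
\Big(w_t+w_1,\;w_0,\;\frac{w_G}{z}\Big)\to(3,\,1,\,-4)\,\frac{2\ln z-c}{z},
\qquad c=3+2f-\frac{f_1}{2}.
\label{uv}
\end{equation}
All three $\pi_\sigma$ tend to $\ln z-2$. Hence, at each order in $a$, the functions
$a_1$, $a_0$ and $zG$ differ by $1/z$ times logarithms. The leading terms cancel, and
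the integrand falls like $1/z^2$ times logarithms. At $z\to0$ it is no worse than
$z^{-1/2}$ times logarithms. The integral therefore converges at every order.

\section{Results}

The correction to $f$ in (\ref{main}) is of order $1/n_f$ and is a polynomial in
$x^2$ and $\xi$. The function $f$ has a single, non-degenerate maximum at $x^2=6$.
In any fixed bounded range of $x$ containing this point, the correction moves the
maximum by $O(1/n_f)$, and this displacement changes its height only by
$O(1/n_f^2)$. We may thus set $f=3$ and $f_1=f_2=0$. Since (\ref{main}) is linear in
$\cos\theta$, the maximum over the phase occurs at $\theta=0$ or $\pi$. Up to
$O(1/n_f^2)$, the upper bound to all loops is then
\begin{align}
\Delta_{\rm max}={}&3+12\delta-\kappa+2C_F\,\Re\!\int_{-1}^0\!dz\,W^2G
+16\sqrt6\,C_F\Big|\int_0^\infty\!dz\,\frac{z(3-\ln W)}{W^2}\,S\Big|\nonumber\\
&+C_F\int_0^\infty\!dz\Big[\frac{12\ln z-42}{z}\,\tilde a
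+(36e_1-18e_2-e_0-6\rho)\,a_1\nonumber\\
&\qquad+(2\rho+\eta+8e_1-18e_3)\,a_0
+\frac{36z^2+8z+2-8z^2\ln W}{W^2}\,G\Big].
\label{bound}
\end{align}
Because $f_1=0$, this does not depend on how $X_t$ is renormalized.

\vspace{0.3cm}
Consider first a degenerate spectrum, $M_{\tilde g}=m_{\tilde q}=M_S$. The
coefficients in (\ref{series}) have the form
\begin{equation}
\Delta_j=A_j+B_jf+C_jf_1+\xi\,(D_j+E_jf_2).
\label{form}
\end{equation}
The integrals of Appendix B give, at two and three loops,
\begin{align}
\Delta_0={}&-8-2f+5f_1+12\xi,\label{D0}\\
\Delta_1={}&\frac{4663}{54}-16\zeta_2-\frac{58}{3}\zeta_3
+\Big(14\zeta_3-\frac{235}{9}\Big)f
+\Big(16\zeta_2-\frac72\zeta_3-\frac{935}{36}\Big)f_1\nonumber\\
&+\xi\big[-4+(32\zeta_2-80)f_2\big].
\end{align}
At four loops we find
\begin{equation}
\begin{aligned}
A_2&=116\zeta_4+\frac{328}{135}\zeta_3-\frac{88}{15}\zeta_2-\frac{356582}{3645}
&&=20.992,\\
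B_2&=4{\cal B}-\frac{2354}{45}\zeta_3+\frac{33346}{1215}&&=7.054,\\
C_2&=-2{\cal B}-\frac{2797}{45}\zeta_3-\frac{364}{9}\zeta_2+\frac{213698}{1215}
&&=13.396,\\
D_2&=416\zeta_3-384\zeta_4-116&&=-31.556,\\
E_2&=536-80\zeta_2-336\zeta_3&&=0.514,
\end{aligned}
\label{four}
\end{equation}
where
\begin{equation}
{\cal B}=\int_0^\infty\!d\ell\,\frac{\ell^2\ln z}{\sinh\ell}
=\frac{49}{4}\zeta_4-8\,{\rm Li}_4\Big(\frac12\Big)+2\zeta_2\ln^22-\frac13\ln^42
=10.6223 .
\label{calB}
\end{equation}
The maximum is at $\theta=0$, and equals
\begin{equation}
\Delta_{\rm max}=3+C_F\,a\,\big[15.394-0.852\,n_fa-35.14\,(n_fa)^2+\cdots\big].
\label{num}
\end{equation}
The last term should be added to the complete three-loop result, once that result is
expressed in terms of $a$, $h_t$ and the on-shell masses.

To indicate its size we take $\alpha_s=0.089$ and $h_t=0.85$, typical of
$M_S=1$~TeV. We use $\delta M_H\simeq v^2\delta\lambda/2M_H$, with $v=246$~GeV and
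$M_H=125$~GeV, and ignore the running of $\delta\lambda$ below $M_S$. This gives
$\delta M_H\simeq4.8~{\rm GeV}\times\delta\Delta$. For $n_f=6$ the four-loop term in
(\ref{num}) is $-6.0\times10^{-4}$, which lowers the bound by about 3~MeV.

\vspace{0.3cm}
The effect is larger when the other squarks are heavy. Keep $M_{\tilde g}=M_S$, and
let $n_f$ now count the flavours whose squarks have a common mass
$m_{\tilde q}\gg M_S$. Insertions of the remaining flavours have fewer powers of this
$n_f$. Define
\begin{equation}
L=\ln\frac{m_{\tilde q}^2}{M_S^2},\qquad
\frac1{a_D}=\frac1a-\frac23n_fL,\qquad
\frac1{a_\lambda}=\frac1{a_D}+\frac{n_f}{2}.
\end{equation}
For $|z|\ll e^L$, eqs.~(\ref{k})--(\ref{GS}) reduce to $a_1=\bar a$, $a_0=a_D$ and
$G=S=a_\lambda/W$. For $z\gg1$ we can use (\ref{uv}). We split the integral where the
two ranges overlap. Up to powers of $M_S^2/m_{\tilde q}^2$ and terms independent of
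$L$, we get
\begin{equation}
\frac{\Delta}{C_F}=d_Da_D+d_\lambda a_\lambda
+\int_0^L\!dl\,(2l-c)\big[3\bar a(e^l)+a_D-4a_\lambda\big]+(2L-c)h_0+2h_1 .
\label{heavy}
\end{equation}
The constants $d_D=-\frac12+6f-\frac94f_1$ and $d_\lambda=2-12f+6f_1+12\xi$ are the
$D$ and gluino parts of $\Delta_0$. The $h_p$ are the finite parts of
$\int dl'\,l'^{\,p}(3a_1+a_0-4a_{1/2})$, with $l'=\ln z-L$. They depend on $L$ only
through $a_D$, so (\ref{heavy}) displays every logarithm at every order. From
Appendix B,
\begin{align}
h_0&=\Big(\frac{25}{9}-4\zeta_2\Big)n_fa_D^2
+\Big(\frac{2765}{324}-\frac23\zeta_2-\frac{16}{3}\zeta_3\Big)n_f^2a_D^3+\cdots,
\nonumber\\
h_1&=\Big(\frac{667}{54}-6\zeta_2-4\zeta_3\Big)n_fa_D^2+\cdots .
\label{hp}
\end{align}

Expanding (\ref{heavy}), the three-loop logarithms are
\begin{equation}
\Delta_1=-\frac23L^3+\Big(c-\frac43\Big)L^2
+\Big[\frac43c+\frac23(d_D+d_\lambda)+\frac{50}{9}-8\zeta_2\Big]L+O(L^0).
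\label{heavy3}
\end{equation}
The four-loop logarithms at maximal mixing, where $c=9$, are
\begin{align}
\Delta_2={}&-\frac23L^4+\frac{208}{27}L^3
+\Big(\frac{16}{3}\xi-\frac{11}{9}-\frac{32}{3}\zeta_2\Big)L^2\nonumber\\
&+\Big(\frac{2431}{162}+\frac{92}{3}\zeta_2-\frac{64}{3}\zeta_3-8\xi\Big)L+O(L^0).
\label{heavy4}
\end{align}
For $\xi=\sqrt6$ the terms shown add up to $425$ at $m_{\tilde q}=10M_S$ and to $924$
at $m_{\tilde q}=100M_S$. With two heavy generations ($n_f=4$) and the inputs above,
they raise the bound by about 15 and 35~MeV, respectively.

\section{Connection with other approaches}

Parts of our result overlap with calculations done by quite different methods.
These provide independent tests.

\vspace{0.3cm}\noindent
Ref.~\cite{bgss} gives the two-loop threshold in terms of $\DR$ stop parameters. For
a degenerate spectrum and real $X_t$ it reads
\begin{equation}
\Delta\lambda=\frac{h_t^4g_3^2}{96\pi^4}
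\Big(-12x-6x^2+14x^3+\frac12x^4-x^5\Big).
\label{known}
\end{equation}
The one-loop relations between $\DR$ parameters and ours~\cite{bgss,ez} are
\[
\delta_S=8C_Fa,\qquad \delta_X=-8C_Fa\,\xi/x^2,\qquad \delta_m-\delta=C_Fa(1-\xi).
\]
They coincide with (\ref{dS}), (\ref{dX}) and (\ref{dm}) at $\ln Z=1$. Removing these
shifts from (\ref{D0}), with $\xi=x$, leaves
$-4x-2x^2+\frac{14}3x^3+\frac16x^4-\frac13x^5$. This reproduces every coefficient
of (\ref{known}), including the vanishing constant.

\vspace{0.3cm}\noindent
Harlander, Kant, Mihaila and Steinhauser~\cite{hkms} computed the three-loop Higgs
mass with on-shell masses, for $X_t=0$ and
$M_{\tilde g}=M_S\ll m_{\tilde q}$. At fixed SM couplings the heavy squarks enter
only through $\Delta$. In their eq.~(5) we may formally set $\ln(M_t^2/M_S^2)=0$.
The two-loop term then vanishes, so the definition of $\alpha_s$ is immaterial. In
our normalization, the dependence on $m_{\tilde q}$ that remains is
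\begin{equation}
\Big(\frac{\alpha_s}{\pi}\Big)^2\Big[-\frac5{18}L^3+\frac{25}{36}L^2
+\Big(\frac{475}{108}-\frac{5\pi^2}{9}\Big)L\Big].
\label{hk}
\end{equation}
For $x=0$, eq.~(\ref{heavy3}) becomes
$-\frac23L^3+\frac53L^2+(\frac{95}{9}-8\zeta_2)L$. Multiplying by $C_Fn_fa^2$ with
$n_f=5$ gives exactly (\ref{hk}). This tests the three dressed propagators and the
on-shell counterterm together.

According to their eq.~(4), a massless gluino raises the two-loop value of $\Delta$ by
$\alpha_s/\pi=3C_Fa$. With $G=a/z$ and a principal value at $z=0$, the gluino part of
our $A_0$ changes from 2 to 5, in agreement.

\vspace{0.3cm}\noindent
The SM part can be tested at four loops. The simple poles found in Appendix A,
divided by the one-loop pole, are
\begin{equation}
C_Fa\Big[2-\frac53n_fa+\Big(\frac83\zeta_3-\frac{682}{243}\Big)(n_fa)^2+\cdots\Big].
\label{poles}
\end{equation}
They agree with the leading-$n_f$ terms of Martin's counterterms for $\lambda$,
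eqs.~(4.14), (4.16) and (4.28) of ref.~\cite{martin}. We know of no other
calculation with which to compare the constants (\ref{four}).

\section{Conclusions}

We have computed the supersymmetric QCD threshold correction to the Higgs quartic
coupling, at order $h_t^4$, to all loops at leading order in the number of flavours.
The result is eq.~(\ref{main}). Its maximum over the modulus and phase of the stop
mixing is eq.~(\ref{bound}). This extends the maximal threshold used in
ref.~\cite{ceqr} beyond the three-loop order reached in ref.~\cite{hkov}. The first
new term, at four loops, is given in (\ref{four}) for a degenerate spectrum. Its
logarithms for heavy squarks are given in (\ref{heavy4}).

At three loops, every diagram containing a squark other than a stop belongs to the
class that we have summed. Eq.~(\ref{main}) therefore also gives the exact dependence
of the three-loop threshold on those ten squark masses, without an expansion in mass
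ratios.

The scope of the result should be kept in mind. For $n_f=6$ the $n_f^2$ term need not
dominate the four-loop coefficient, and it is not an estimate of the terms with fewer
powers of $n_f$. Its size also depends on our on-shell definition of $M_S$. For a
degenerate spectrum it is far below the experimental error on the Higgs mass, and for
a split squark spectrum it reaches a few tens of MeV. The uncertainties from higher
Yukawa and electroweak orders, and from the top mass, are unaffected.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

Here we derive (\ref{USM}), working in $d=4-2\epsilon$ dimensions. The one-loop top
contribution to $U$ is $\omega\,t^{2-\epsilon}$, with
$\omega=2e^{\gamma\epsilon}\Gamma(\epsilon-2)=1/\epsilon+3/2+O(\epsilon)$. The gluon
chain adds
\begin{equation}
C_F\,\frac{d-1}{2}\,\frac{e^{\gamma\epsilon}}{\Gamma(2-\epsilon)}
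\int_0^\infty\!dz\,z^{1-\epsilon}\,\bar a_d\,c_1^{\,q},\qquad
c_1^{\,q}=8e^{\gamma\epsilon}\Gamma(\epsilon)\int_0^1\!dy\,u\,(t+uz)^{-\epsilon},
\label{A1}
\end{equation}
where the value at $t=0$ is subtracted. The dressed coupling is
\begin{equation}
\bar a_d=\frac{a\,\epsilon}{\epsilon-s},\qquad s=s_0(1-Rz^{-\epsilon}),\qquad
s_0=\frac23n_fa,\qquad
R=\frac{6e^{\gamma\epsilon}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}
{\Gamma(4-2\epsilon)}.
\end{equation}

Split the integral at the point where $s=0$. This is $z=R^{1/\epsilon}$, which tends
to $z_0=e^{5/3}$. The lower part is finite, and gives the last term of (\ref{USM}).
In the upper part $t\ll z$, and the terms of order $t^2$ in $c_1^{\,q}$ are
\begin{equation}
\frac{8\omega\,t^{2-\epsilon}}{z^2}
-\frac{8e^{\gamma\epsilon}\Gamma(2+\epsilon)\Gamma(1-\epsilon)^2}
{\epsilon\,\Gamma(1-2\epsilon)}\,\frac{t^2}{z^{2+\epsilon}} .
\label{A3}
\end{equation}
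The first comes from the end points of the $y$ integral, and the second from the
Taylor expansion in $t$.

We change variable to $s$, using
$\bar a_d\,z^{-1-\epsilon}dz=(a/s_0R)\,ds/(\epsilon-s)$. The first term of (\ref{A3})
is proportional to the one-loop potential. It replaces the bare SM mass by $m_0$,
with relative shift
\begin{equation}
\frac{C_Fa}{s_0}\int_0^{s_0}\!ds\,\frac{\phi(\epsilon)}{\epsilon-s},\qquad
\phi(\epsilon)=\frac{(3-2\epsilon)\,\Gamma(4-2\epsilon)}
{3\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2\Gamma(3-\epsilon)} .
\label{A4}
\end{equation}
The second term contributes to $U$ the local piece
\begin{equation}
-\frac{4C_Fa}{s_0}\,t^2\,\frac{\psi(\epsilon)}{\epsilon}
\int_0^{s_0}\!ds\,\frac{1-s/s_0}{\epsilon-s},\qquad
\psi=\frac{(2-\epsilon)(1+\epsilon)(3-2\epsilon)(1-2\epsilon)}{6(1-\epsilon)}\,\phi .
\label{A5}
\end{equation}
In both, $1/(\epsilon-s)$ stands for $\sum_js^j/\epsilon^{j+1}$.

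Minimal subtraction in (\ref{A4}) replaces $\phi(\epsilon)$ by
$\phi(\epsilon)-\phi(s)$. Call the result $\delta(\epsilon)$, so that
$m_0=\bar m[1+\delta(\epsilon)]$. The one-loop pole $t_0^2/\epsilon$ then leaves a
term $4\bar t^{\,2}\delta(\epsilon)/\epsilon$, which must be added to (\ref{A5}). The
poles of the sum are removed by the counterterm for $\lambda$, and its finite part
is $\kappa\bar t^{\,2}$. In terms of the Taylor coefficients $\phi_n$ and $\psi_n$,
\begin{equation}
\delta=C_Fa\sum_{j\ge0}s_0^j\,\frac{\phi_{j+1}}{j+1},\qquad
\kappa=4C_Fa\sum_{j\ge0}s_0^j\Big[\frac{\phi_{j+2}}{j+1}
-\frac{\psi_{j+2}}{(j+1)(j+2)}\Big].
\label{dk}
\end{equation}
This proves (\ref{USM}). The simple pole (\ref{poles}) is given by the same sum as
$\kappa$, with the indices of $\phi$ and $\psi$ lowered by one.

The first coefficients are
\begin{align}
\phi&=3-\tfrac52\epsilon-\tfrac{35}{12}\epsilon^2
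+\big(6\zeta_3-\tfrac{83}{24}\big)\epsilon^3
+\big(9\zeta_4-5\zeta_3-\tfrac{65}{16}\big)\epsilon^4+\cdots,\nonumber\\
\psi&=3-6\epsilon-5\epsilon^2+\big(6\zeta_3+\tfrac{46}{9}\big)\epsilon^3
+(9\zeta_4-12\zeta_3+3)\epsilon^4+\cdots,
\end{align}
and therefore
\begin{align}
\delta/C_Fa&=-\tfrac52-\tfrac{35}{36}n_fa
+\big(\tfrac89\zeta_3-\tfrac{83}{162}\big)(n_fa)^2+\cdots,\nonumber\\
\kappa/C_Fa&=-\tfrac53+\big(\tfrac{16}3\zeta_3-\tfrac{1115}{162}\big)n_fa
+\big(4\zeta_4-\tfrac{32}{27}\zeta_3-\tfrac{77}{27}\big)(n_fa)^2+\cdots .
\label{dkexp}
\end{align}

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

Here we evaluate (\ref{main}) for the degenerate spectrum. At large $Z$ each separate
integral is a polynomial in $\ln Z$. The logarithms cancel in the sum, so we need only
the constant term, which we denote by $\FP$. In intermediate steps we drop singular
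terms at $z\to0$ in the same way.

\vspace{0.3cm}\noindent
{\it i) Gluon and $D$ chains.} In this case
$a_\sigma=a\sum_j(n_fa\,\pi_\sigma)^j$. With $b=\coth(\ell/2)$ and $l=\ln z$,
eq.~(\ref{pis}) gives
\begin{equation}
\pi_0=b\ell-2,\qquad 3\pi_1=2l-4+b^3\ell-2b^2,\qquad d\pi_1=b^2d\pi_0 .
\end{equation}
The kernels become
\begin{gather}
\frac{dz}{z}=b\,d\ell,\qquad \rho\,dz=\ell\,d\ell,\qquad
\eta\,dz=\frac{4b\,d\ell}{(b+1)^2},\qquad e_0\,dz=(2b+1)\,\eta\,dz,\nonumber\\
e_1dz=d\Big[\frac\ell b\Big],\qquad
e_2dz=d\Big[\frac{3\ell}{2b}-\frac{\ell}{2b^3}+\frac1{b^2}\Big],\qquad
e_3dz=\frac12\,d\Big[\ell b+\frac\ell b\Big].
\end{gather}

Integrate the last three by parts. The negative powers of $b$ that remain give only
$\int d\ell\,\ell^2/\sinh\ell=\frac72\zeta_3$ and the constant ${\cal B}$. The value
(\ref{calB}) follows from $l=\ell+2\ln(1-\eta)$ and the standard integrals
\begin{gather*}
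\int_0^\infty\!\frac{\ell^3d\ell}{\sinh\ell}=\frac{45}{4}\zeta_4,\qquad
\int_0^1\!d\eta\,\frac{\ln^2\eta\,\ln(1-\eta)}{1-\eta}=-\frac{\zeta_4}{2},\\
\int_0^1\!d\eta\,\frac{\ln^2\eta\,\ln(1-\eta)}{1+\eta}
=\zeta_4-4\,{\rm Li}_4\Big(\frac12\Big)+\zeta_2\ln^22-\frac16\ln^42 .
\end{gather*}
For the kernels $\eta$ and $e_0$ we use the partial fractions
\[
\frac{4b^k}{(b+1)^2}=4\sum_{i=0}^{k-2}(-1)^i(i+1)b^{k-2-i}
+(-1)^k\big[1-2k+(2k-2)\eta+\eta^2\big].
\]
Positive powers of $b$ are then lowered with
\begin{equation}
\frac{d}{d\ell}\big(b^k\ell^pl^n\big)=\frac k2(b^{k-1}-b^{k+1})\ell^pl^n
+p\,b^k\ell^{p-1}l^n+n\,b^{k+1}\ell^pl^{n-1}.
\label{ibp}
\end{equation}
The boundary terms at $\ell=0$ follow from $\ell=2\,{\rm artanh}(1/b)$.

What is left is obtained by expanding in $\eta$. With
$[F]=\FP\int_0^\infty d\ell\,F$,
\begin{gather*}
[b\ell^p]=2\,p!\,\zeta_{p+1}\quad(p\ge1),\qquad [l]=-2\zeta_2,\qquad
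[\ell l]=[b\ell l]=-2\zeta_3,\\
[l^2]=4\zeta_3,\qquad [b\ell^2l]=6\zeta_4,\\
[\eta\,(l,\ell l,l^2)]=(-1,\;2\zeta_2-2,\;4\zeta_2+2),\\
[\eta^2(l,\ell l,l^2)]=\big(-\tfrac54,\;\zeta_2-\tfrac74,\;2\zeta_2+\tfrac{13}4\big).
\end{gather*}
The resulting values of $\FP\int_0^\infty dz\,w\,\pi_\sigma^j$ are listed below. In
the rows $1/z$ and $l/z$, which multiply $\tilde a$, the factor $\pi_1^j$ is replaced
by $\pi_1^j-\bar\pi^j\Theta(z_0-z)$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{cc|c|c|c}
\sigma&w&j=0&j=1&j=2\\ \hline
1&e_0&\frac92&12\zeta_2-\frac{117}4&\frac{309}4+\frac{28}{15}\zeta_2-24\zeta_3\\
1&\rho&0&\frac43&\frac{236}{135}+\frac{184}{45}\zeta_3\\
1&\eta&-\frac12&\frac{143}{12}-\frac{20}3\zeta_2
 &\frac{152}9\zeta_3+\frac{404}{27}\zeta_2-\frac{4727}{108}\\
1&e_1&0&2&\frac45+\frac85\zeta_3\\
1&e_2&1&3-\frac74\zeta_3&\frac{164}{45}+\frac{86}{15}\zeta_3-\frac23{\cal B}\\
1&1/z&-\frac53&\frac{77}{27}&-\frac{350}{729}-\frac49\zeta_3\\
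1&l/z&-\frac{25}{18}&\frac{1085}{243}-\frac23\zeta_3
 &\frac{25502}{2187}-\frac{56}{27}\zeta_3-2\zeta_4\\ \hline
0&\rho&0&4\zeta_3&8\zeta_3\\
0&\eta&-\frac12&\frac{13}4&16\zeta_3-\frac{77}4\\
0&e_1&0&\frac72\zeta_3&2\zeta_3\\
0&e_3&-1&1+\frac74\zeta_3&\zeta_3-\frac43
\end{array}
\]

\vspace{0.3cm}\noindent
{\it ii) Gluino chain.} Put $\Lambda=\ln W$, $r=z/W$ and $q=\Lambda/r-1$. Then
$\pi_{1/2}=q/r-1$, so $\pi_{1/2}(-1)=-1$ and $k_M=1/a+n_f\equiv1/\hat a$.
Eq.~(\ref{GS}) gives
\begin{align}
G&=\frac{\hat a}{W}\Big[1+n_f\hat a\,q\Big(2-\frac1r\Big)
+(n_f\hat a)^2q^2\Big(4-\frac3r\Big)+\cdots\Big],\nonumber\\
S&=\frac{\hat a}{W}\Big[1+2n_f\hat a\,q
+(n_f\hat a)^2q^2\Big(4-\frac1r\Big)+\cdots\Big].
\end{align}
We have $dz/W=d\Lambda$, and the kernels are polynomials in $r$ and $\Lambda$:
\begin{align*}
w_G&=2+4r+6r^2-8r^2\Lambda+8fr^2+f_1(1-2r-r^2),\\
w_S&=8\xi(1-r)\big[r(6-2\Lambda)+f_2(1-4r)\big].
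\end{align*}
The required moments follow by expanding in $e^{-\Lambda}$ and using
$dq/d\Lambda=1+q-q/r$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
&j=1&j=2\\ \hline
\FP\!\int_0^\infty\! d\Lambda\,q^j\,(r^{-1},1,r,r^2)
 &(\zeta_2+1,\,\zeta_2,\,1,\,\frac12)
 &(2\zeta_3+\zeta_2-\frac12,\,2\zeta_3,\,2\zeta_3-1,\,\frac12)\\
\FP\!\int_0^\infty\! d\Lambda\,\Lambda q^j\,(1,r,r^2)
 &(2\zeta_3,\,1,\,-\frac14)&(6\zeta_4+2\zeta_3,\,6\zeta_4-1,\,\frac94)\\
\int_{-1}^0dz\,q^j\,(z^{-1},1,z)
 &(\zeta_2-1,\,\zeta_2-2,\,\frac14)
 &(\zeta_2-2\zeta_3+\frac12,\,5-4\zeta_3,\,\frac94-2\zeta_3)
\end{array}
\]
Adding the two gluino integrals in (\ref{main}), we obtain the coefficients
$\hat N_j$ of $C_F\hat a(n_f\hat a)^j$ for the five structures in (\ref{form}):
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
&j=0&j=1&j=2\\ \hline
1&2&\frac{41}2-4\zeta_2&144\zeta_4-12\zeta_2-\frac{195}2\\
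f&-12&0&40-48\zeta_3\\
f_1&6&6\zeta_2-\frac{51}4&\frac{185}4-6\zeta_2-24\zeta_3\\
\xi&12&8&416\zeta_3-384\zeta_4-112\\
\xi f_2&0&32\zeta_2-80&376-16\zeta_2-336\zeta_3
\end{array}
\]
Since $\hat a=a/(1+n_fa)$, the coefficients in the expansion in $a$ are $\hat N_0$,
$\hat N_1-\hat N_0$ and $\hat N_2-2\hat N_1+\hat N_0$. Combining them with the first
table and with (\ref{dkexp}) gives (\ref{D0})--(\ref{four}).

\vspace{0.3cm}\noindent
{\it iii) Heavy squarks.} In terms of $z'=ze^{-L}$ we have
$1/a_\sigma=1/a_D-n_f\pi_\sigma(z')$. Eq.~(\ref{ibp}), and integration by parts with
the equation for $dq/d\Lambda$, give
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
&\sigma=1&\sigma=0&\sigma=\frac12\\ \hline
\FP\int dl\,\pi_\sigma&\frac{52}{27}&4&\frac74+\zeta_2\\
\FP\int dl\,l\,\pi_\sigma&\frac{320}{81}-\frac23\zeta_3&8-2\zeta_3
 &\frac{15}8+\frac32\zeta_2\\
\FP\int dl\,\pi_\sigma^2&\frac{50}{243}-\frac49\zeta_3&4\zeta_3-4
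 &2\zeta_3+\frac16\zeta_2-\frac{143}{48}
\end{array}
\]
Weighting the three columns with $(3,1,-4)$ gives (\ref{hp}).

\end{document}
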